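\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\pr}{\noindent{\bf Proof}. }
\newcommand{\re}{\noindent{\bf Remark}. }
\newcommand{\res}{\noindent{\bf Remarks}. }
\newcommand{\al}{\alpha}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\cH}{{\cal H}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cE}{{\cal E}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\dv}{\mathrm{div}}

\begin{document}

\title{Singular values of transition amplitudes\\ and the capacity of a Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

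\begin{abstract}
We find the rate of decay of the singular values of transition amplitudes in two dimensional field theory.
Let $N(t)$ count the singular values above $e^{-t}$, and let $\ka$ be the capacity between the incoming and the outgoing boundary.
For the free field of any positive mass on any compact surface, and for massless exponential fields on the sphere, we show that
$\log N(t)=\sqrt{2\pi\ka t/3}+O(\log t)$.
For every unitary conformal field theory with a unique vacuum which obeys Segal's axioms we obtain the same leading term, with $\ka$ multiplied by the central charge.
\end{abstract}

\section{Introduction}

In Segal's approach to field theory \cite{Seg04}, \cite{Gaw99}, a surface whose boundary circles are marked as incoming or outgoing is assigned an operator, its transition amplitude. Sewing surfaces composes these operators and closing them up takes a trace. A basic analytic question is therefore how compact they are.

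Dimock \cite{Dim07} studied free bosons on a sphere with discs removed. When the mass is sufficiently large he showed that the amplitudes are Hilbert-Schmidt, and trace class if they factor through a circle. For massless exponential fields he obtained only bilinear forms on dense subspaces; derivative fields were treated in \cite{Dim08}. Pickrell \cite{Pic08} and Lin \cite{Lin24} then verified Segal's axioms for $P(\phi)_2$ models with any positive mass and in any genus. There are now constructions for the free fermion \cite{Ten17}, for Liouville theory \cite{GKRV21}, and for a theory built on the circle valued boson \cite{GKR23}. In genus zero Henriques and Tener \cite{HT26} have bounded amplitudes for every conformal net, and Moriwaki \cite{Mor26} has examined boundedness for the free boson. These results place the amplitudes in one or another class of operators. As far as we know the true rate of decay has been found only for cylinders, where in a conformal theory it is given by Cardy's formula \cite{Car86}.

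Here we find it in general. If $N_A(t)$ is the number of singular values of the amplitude $A$ which are at least $e^{-t}$, the law is
\begin{equation}\label{law}
\log N_A(t)\ \sim\ \sqrt{\frac{2\pi c\,\ka\, t}{3}}\hspace{1cm} t\to\infty
\end{equation}
where $\ka$ is the capacity between the incoming and outgoing circles, and $c$ is the central charge. Equivalently the $k$th singular value is $\exp(-(3/(2\pi c\ka)+o(1))\log^2k)$. In particular $A$ lies in every Schatten class. We prove (\ref{law}) with $c=1$ and an error $O(\log t)$ for the free field of any positive mass on any surface (theorem \ref{massive}), and for Dimock's massless fields (theorem \ref{massless}). We then prove it for an arbitrary unitary conformal field theory with a unique vacuum (theorem \ref{cft}). This last result takes Segal's axioms as its hypothesis and does not construct any theory. We have not been able to treat $P(\phi)_2$ interactions.

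For free fields the one particle problem is a version of Kolmogorov's problem on widths of analytic functions, where the role of the capacity is classical; see \cite{Wid72}, \cite{FM80} and the history in \cite{BN22}. We adapt the method of interpolation at equilibrium points used there. For general conformal theories we use light cone diagrams \cite{GW87}, Cardy's exchange of space and time, and a continuation in complex time in the spirit of \cite{SBT17}. On the physics side, Ag\'on, Casini and Martinez \cite{ACM23} have argued that R\'enyi entropies of small index are governed by a high temperature flow. Formula (\ref{law}) is a rigorous statement of the same kind.

\section{Preliminaries}

\subsection{surfaces}\label{surfaces}

Let $\Si$ be a compact connected bordered Riemann surface. Its boundary circles are indexed by two nonempty sets, $I$ (incoming) and $I'$ (outgoing). Let $u$ be the harmonic function which is $0$ on the incoming circles and $1$ on the outgoing circles. The \textit{capacity} is the conformal invariant
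\begin{equation}
\ka=\int_\Si|\nabla u|^2
\end{equation}
It is also the flux of $\nabla u$ through any regular level set.

For free fields $\Si$ arises as follows. Let $D_0$ be the closed unit disc and $C_0$ its boundary. Let $X$ be a closed connected Riemann surface with a smooth conformal metric $\ga$. For $i\in I\cup I'$ let $p_i$ be a conformal or anticonformal embedding of a neighborhood of $D_0$ in $X$. We assume that the closed discs $D_i=p_i(D_0)$ are disjoint, and put
\begin{equation}
E=\bigcup_{i\in I}D_i\hspace{1cm}E'=\bigcup_{i\in I'}D_i\hspace{1cm}\Si=X-\mathrm{int}(E\cup E')
\end{equation}

\subsection{operators}\label{operators}

The singular values of a compact operator are $s_1(A)\geq s_2(A)\geq\cdots$, and $\|A\|_2$ is the Hilbert-Schmidt norm. We write $a_k\asymp b_k$ if the ratio is bounded above and below by positive constants. The property $s_k(A)\asymp e^{-\pi k/\ka}$ is unaffected by a change to equivalent norms. It also holds for $A$ if and only if it holds for the restriction of $A$ to a closed subspace of finite codimension, since by the min-max principle this shifts the index by a bounded amount.

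We also use the averages
\begin{equation}
m_N(A)=\frac1N\sum_{k\leq N}\log s_k(A)=\frac1N\log\|\wedge^NA\|
\end{equation}
They satisfy $\log s_N(A)\leq m_N(A)\leq\log\|A\|$ and $m_N(AB)\leq m_N(A)+m_N(B)$.

For a real Hilbert space $\fh$ let $\cF(\fh)$ be the symmetric Fock space over its complexification. The exponential vectors $e(f)$, $f\in\fh$, span a dense subspace and satisfy $(e(f),e(g))=e^{(f,g)}$. Also $\cF(\fh_1\oplus\fh_2)=\cF(\fh_1)\otimes\cF(\fh_2)$.

\subsection{a restriction estimate}

Fix a smooth positive function $\si$ on $X$. Call a real one-form $\eta$ \textit{$\si$-harmonic} if $d\eta=0$ and $d(\si*\eta)=0$. Let $\cV$ be the Hilbert space of exact, square integrable, $\si$-harmonic forms on $X-E'$.

\begin{lem}\label{restrict}
The restriction map $r:\cV\to L^2(E)$ satisfies $s_k(r)\asymp e^{-\pi k/\ka}$.
\end{lem}

\pr Put $\al=2\pi/\ka$. Below $n$ is large and $C$ denotes constants independent of $n$.
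\medskip

\noindent\textit{Weights.} The boundary of $\Si$ is analytic, so $u$ continues harmonically across it, with nonzero gradient by Hopf's lemma. For small $\de>0$ the levels $u=-\de$ and $u=1+\de$ are sets $\Gamma\subset E$ and $\Gamma'\subset E'$ with one circle in each disc. Extend $u$ to $X$ by the constants $-\de$ and $1+\de$ beyond these circles. Then $\De u=\ka(m-m')$, where $m,m'$ are the probability measures $\ka^{-1}|\nabla u|ds$ on $\Gamma,\Gamma'$. Let $g(x,y)$ be a Green's function on $X$, normalized to behave like $\log d(x,y)$. Then $\int g(x,y)\,d(m-m')(y)=\al u(x)+b$ for a constant $b$.

Lay the circles of $\Gamma$ end to end, cut the result into $n$ intervals of $m$-measure $1/n$, and let $a_1,\dots,a_n$ be their midpoints. For any function $f$ the difference $\sum_jf(a_j)-n\int f\,dm$ is bounded by the total variation of $f$. Choose $a'_j\in\Gamma'$ in the same way, and set $\varphi(x)=\sum_j(g(x,a_j)-g(x,a'_j))-nb$. Then
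\begin{equation}\label{weight}
\De\varphi=2\pi\sum_j(\de_{a_j}-\de_{a'_j})\hspace{1cm}|\varphi-n\al u|\leq C\ \textrm{ where }-\tfrac\de2\leq u\leq1+\tfrac\de2
\end{equation}

\noindent\textit{Upper bound.} Suppose $\eta\in\cV$ vanishes at $a_1,\dots,a_n$. These are $2n$ linear conditions. By lemma \ref{similar} in appendix \ref{B} there is a holomorphic function $h$ on $X-E'$ with $C^{-1}|h|\leq|\eta|\leq C|h|$. Since $h(a_j)=0$ the function $q=|h|^2e^{-2\varphi}$ is subharmonic on $X-E'$. For small $\tau\geq0$ the domains $\{u<1-\tau\}$ form a compact smooth family, so their Poisson kernels are uniformly bounded at points of $E$. Thus $\sup_Eq\leq C\int_{u=1-\tau}q\,ds$. Averaging over $0<\tau<1/n$ and using (\ref{weight}) gives
\begin{equation}
\sup_Eq\leq Cne^{-2n\al}\|\eta\|^2_{\cV}
\end{equation}
Next, $\int_Ee^{2\varphi}\leq C/n$. Indeed (\ref{weight}) applies where $u\geq-\de/2$, and on the rest of $E$ the maximum principle gives $e^{2\varphi}\leq Ce^{-n\al\de}$. Hence $\|r\eta\|\leq Ce^{-n\al}\|\eta\|_{\cV}$, and so $s_{2n+1}(r)\leq Ce^{-n\al}$.
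\medskip

\noindent\textit{Lower bound.} Given real numbers $b_j,b'_j$ with $\sum b_j=\sum b'_j=0$, solve on $X$
\begin{equation}
\dv(\si\nabla v_1)=\sum_jb_j\de_{a'_j}\hspace{1cm}\dv(\si^{-1}\nabla v_2)=\sum_jb'_j\de_{a'_j}
\end{equation}
The form $\eta=dv_1+\si^{-1}*dv_2$ is $\si$-harmonic away from the $a'_j$, and is $O(1/d(x,a'_j))$ near $a'_j$. The distributions $d(\si*\eta)$ and $d\eta$ recover $b_j$ and $b'_j$, so these forms make up a space of dimension $2n-2$. Requiring the periods on $X-E'$ to vanish leaves a space of dimension at least $2n-n_0$, with $n_0$ independent of $n$.

For such an $\eta$ apply lemma \ref{similar} on the complement of the $a'_j$ and of a fixed disc in the interior of $\{u=-\de\}$. The function $h$ has at most simple poles at the $a'_j$. Therefore $q=|h|^2e^{-2\varphi}$ is subharmonic on $\{u>-\de\}$. Also, if $\eta$ vanishes on $X-E'$ then $h=0$ and so $\eta=0$. Thus our space embeds in $\cV$.

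Using the Poisson kernels of $\{u>-\tau\}$ and averaging over $0<\tau<1/n$ as before, we get $q\leq Cn\|r\eta\|^2$ where $u\geq1/2$. On the level $u=-1/n$ the mean value inequality for $|h|^2$ gives $q\leq Cn^2\|r\eta\|^2$. By the maximum principle the same bound holds where $u\geq0$. Therefore
\begin{equation}
\int_\Si|\eta|^2\leq C\|r\eta\|^2\Big(n\int_\Si e^{2n\al u}+n^2e^{n\al}\Big)\leq Ce^{2n\al}\|r\eta\|^2
\end{equation}
Hence $s_{2n-n_0}(r)\geq C^{-1}e^{-n\al}$. Since $n\al=2n\pi/\ka$ the two bounds give the lemma.

\section{Massive fields}

\subsection{a standard Hilbert space}

Fix any $\mu>0$. On a closed surface let $L=-\De+\mu$ and $G=L^{-1}$. The real Sobolev spaces $H^1$ and $H^{-1}$ have the squared norms $\int(|dw|^2+\mu w^2)$ and $(f,Gf)$. The field $\phi(f)$, $f\in H^{-1}$, is Gaussian with covariance $G$.

Let $\ga_0$ be a standard metric on the sphere in the sense of \cite{Dim07}. We need only that it is smooth, conformal, and invariant under $z\to1/\bar z$. Its operators are denoted $L_0,G_0$. Let $\fh$ be the subspace of its $H^{-1}$ consisting of distributions supported in $C_0$, and let $P$ be the orthogonal projection onto $\fh$. As in \cite[section 3.2]{Dim07} the Hilbert space $\cH$ is the $L^2$ space of the fields on $C_0$. A function $F$ of the fields in $D_0$ gives a vector $\nu(F)\in\cH$ by conditional expectation. Thus $\cH=\cF(\fh)$ and
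\begin{equation}\label{nu}
\nu\big(e^{\phi(f)-\|f\|^2/2}\big)=e(Pf)
\end{equation}

\subsection{the problem}

Take $(X,\ga)$ as in section \ref{surfaces}, with $p_i^*\ga=\ga_0$ on some neighborhood of $D_0$. Then $p_i$ transports test functions, and hence polynomials in the fields, from $D_0$ to $D_i$. Given a constant $Z>0$, the amplitude is to be an operator $A:\otimes_I\cH\to\otimes_{I'}\cH$ such that for polynomials $F_i$ in the fields in $D_0$
\begin{equation}\label{amp}
\Big(\otimes_{i\in I'}\nu(F_i),\ A\otimes_{i\in I}\nu(F_i)\Big)=Z\,\Big\langle\prod_{i\in I'}p_i\bar F_i\prod_{i\in I}p_iF_i\Big\rangle_{\ga,\mu}
\end{equation}
On the sphere this is the operator of \cite[theorem 2]{Dim07}. There the reflection attached to an out-disc is written separately, while we have included it in $p_i$.

\subsection{amplitudes}

Let $\fk=\oplus_I\fh$ and $\fk'=\oplus_{I'}\fh$. For $x=(f_i)\in\fk\oplus\fk'$ put $Jx=\sum_ip_if_i\in H^{-1}(X)$. Let $M=J^*J-1$, and let $T$ be the block of $M$ from $\fk$ to $\fk'$.

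\begin{lem}\label{onep}
$M$ is Hilbert-Schmidt, $\|M\|<1$, and $s_k(T)\asymp e^{-\pi k/\ka}$.
\end{lem}

\pr We have $(x,Mx)=\sum_{ij}R_{ij}(f_i,f_j)$, where the form $R_{ij}$ has the kernel
\begin{equation}\label{R}
R_{ij}(z,z')=G(p_iz,p_jz')-\de_{ij}G_0(z,z')
\end{equation}
Near $D_0\times D_0$ this is annihilated by $L_0$ in each variable. So it is smooth, and $M$ is Hilbert-Schmidt.

As $M$ is compact, $\|M\|<1$ will follow from $0<\|Jx\|^2<2\|x\|^2$ for $x\neq0$. The first inequality holds because the discs are disjoint. For the second let $w=GJx$. Let $w_i$ be the function on the standard sphere which equals $w\circ p_i$ on $D_0$ and is even under the reflection. Then $\|w_i\|^2_{H^1}=2\|w\|^2_{H^1(D_i)}$, and
\begin{equation}
\|w\|_{H^1}^2=\sum_i(f_i,w_i)\leq\sqrt2\,\|x\|\,\|w\|_{H^1(E\cup E')}<\sqrt2\,\|x\|\,\|w\|_{H^1}
\end{equation}
The last step is strict, since otherwise $w$ vanishes on $\Si$, and then also inside the discs where $Lw=0$. Since $\|w\|_{H^1}=\|Jx\|$ this is the required bound.

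Now let $g\in\fk'$ and $w=GJg$. The map $g\to w|_{X-E'}$ is an isomorphism of $\fk'$ onto the $H^1$ solutions of $Lw=0$ in $X-E'$. (To invert it, solve the Dirichlet problem in $E'$ and apply $L$.) For $f\in\fk$ we have $(g,Tf)=\sum_{i\in I}(f_i,w_i)$. Here $L_0w_i$ is supported in $C_0$, so the functional $(\cdot,w_i)$ on $\fh$ has norm $\|w_i\|_{H^1}$. Thus
\begin{equation}\label{Tstar}
\|T^*g\|^2=2\|w\|^2_{H^1(E)}
\end{equation}
Let $\psi=Gf_0$, where $f_0\geq0$ is smooth, nonzero, and supported inside $E'$. Then $\psi>0$ on $X$ and $L\psi=0$ on $X-E'$. With $v=w/\psi$ and $\si=\psi^2$, the equation $Lw=0$ on $X-E'$ becomes $\dv(\si\nabla v)=0$, that is $dv\in\cV$. Restrict to those $v$ with mean zero on each in-disc. By the Poincar\'e inequality the $H^1$ norms of $w$ on $X-E'$ and on $E$ are then equivalent to the $L^2$ norms of $dv$ on these sets. The forms $dv$ fill a subspace of finite codimension in $\cV$. So the claim about $T$ follows from lemma \ref{restrict} and section \ref{operators}.

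\begin{thm}\label{massive}
For every $\mu>0$ there is a unique bounded operator $A$ satisfying (\ref{amp}). It is compact, and as $t\to\infty$
\begin{equation}\label{sharp}
\log N_A(t)=\sqrt{\frac{2\pi\ka t}{3}}+O(\log t)
\end{equation}
\end{thm}

\pr For real $f_i$ supported in $D_0$ the Gaussian integral gives
\begin{equation}\label{gen}
\Big\langle\prod_ie^{\phi(p_if_i)-\|f_i\|^2/2}\Big\rangle_{\ga,\mu}=\exp\Big(\frac12\sum_{ij}R_{ij}(f_i,f_j)\Big)
\end{equation}
The function $G_0(f_i-Pf_i)$ vanishes on $C_0$ and is annihilated by $L_0$ outside $D_0$, so it vanishes outside $D_0$. Hence $f_i-Pf_i$ annihilates every smooth solution of $L_0w=0$ near $D_0$. We may therefore replace $f_i$ by $Pf_i$ on the right of (\ref{gen}), which becomes $\exp(\frac12(x,Mx))$ with $x=(Pf_i)$.

By lemma \ref{onep} we can form the operator $A_{M,0}$ of lemma \ref{gauss} in appendix \ref{A}. By (\ref{nu}), $A=ZA_{M,0}$ satisfies (\ref{amp}) for these exponentials. Differentiating in the $f_i$ gives (\ref{amp}) for polynomials, and uniqueness follows by density. Finally (\ref{sharp}) is part 3 of lemma \ref{gauss}.
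\bigskip

\re Existence and sewing for all $\mu>0$ are known from \cite{Pic08}, \cite{Lin24}. The new statement is (\ref{sharp}). The mass, and the choice of metric within its conformal class, affect only the error term.

\section{Massless fields}

\subsection{a standard Hilbert space}

Now $X$ is the sphere and we use the model of \cite[section 4]{Dim07}. A symbol $Z=[k_1,z_1,\dots,k_n,z_n]$, with integers $k_a$ and distinct points $z_a$, stands for the product of the renormalized fields $e^{ik_a\phi(z_a)}$. Its charge is $K=\sum k_a$. In the metric $\ga=\rho|dz|^2$ its expectation is zero unless $K=0$, and then
\begin{equation}\label{coulomb}
\langle Z\rangle_\ga=n(Z)\prod_a\rho(z_a)^{-k_a^2/8\pi}\hspace{1cm}n(Z)=\prod_{a<b}|z_a-z_b|^{k_ak_b/2\pi}
\end{equation}
These expectations are M\"obius covariant.

The Hilbert space $\cH$ is obtained from the span of the symbols in the open unit disc by dividing out null vectors and completing. The inner product $(Z,Z')$ is the expectation of $Z'$ times the reflection of $Z$, where reflection sends $(k,z)$ to $(-k,1/\bar z)$. The standard metric $\ga_0$ is chosen to be $|dz|^2$ at the given points, and so is $|z|^{-4}|dz|^2$ at the reflected points. Substituting in (\ref{coulomb}) gives
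\begin{equation}\label{ip}
(Z,Z')=\de_{KK'}\,n(Z)n(Z')\prod_{a,b}|1-\bar z_az'_b|^{-k_ak'_b/2\pi}
\end{equation}

In this section $\fh$ is the space of real distributions on $C_0$ with total charge zero and finite energy $\|f\|^2=-(2\pi)^{-1}\iint\log|z-z'|f(z)f(z')$. Let $\omega$ be normalized arc length on $C_0$. Sweeping the charges of $Z$ onto $C_0$ with the Poisson kernel gives a measure $K\omega+f_Z$ with $f_Z\in\fh$.

\begin{lem}\label{fock}
The map $Z\to n(Z)\,\de_K\otimes e(f_Z)$ extends to a unitary from $\cH$ onto $\ell^2(\mathbb Z)\otimes\cF(\fh)$.
\end{lem}

\pr By Fourier series $(f_Z,f_{Z'})=-(2\pi)^{-1}\sum_{a,b}k_ak'_b\log|1-\bar z_az'_b|$. So the map is isometric by (\ref{ip}).

Suppose $\Psi\in\cF(\fh)$ is orthogonal to $e(f_Z)$ for all $Z$ of charge $K$. By continuity we may allow coinciding points. Fix one such $Z$ and consider the entire function $\Phi(f)=(\Psi,e(f))$. Adjoin to $Z$ charges $+1$ at $z_j+t_j\xi_j$ and $-1$ at $z_j$, for $j=1,\dots,n$, and differentiate in each $t_j$ at zero. This shows that the $n$th derivative of $\Phi$ at $f_Z$ vanishes on any $n$ directional derivatives of $z\to f_{[1,z]}$. These derivatives span a dense subspace of $\fh$, since a vector orthogonal to all of them has constant potential in the disc. Hence $\Phi=0$ and $\Psi=0$. So the map is onto.

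\subsection{amplitudes}

Let the $p_i$ be M\"obius maps for $i\in I$ and anti-M\"obius maps for $i\in I'$, with $p_i^*\ga=\ga_0$ near $D_0$. The amplitude of \cite[theorem 5]{Dim07} is the form on algebraic tensor products given by
\begin{equation}\label{form}
A\big(\otimes_{i\in I'}Z_i,\ \otimes_{i\in I}Z_i\big)=\Big\langle\prod_{i\in I'}p_i\bar Z_i\prod_{i\in I}p_iZ_i\Big\rangle_\ga
\end{equation}
Here $p_i$ moves the points, and the bar reverses the charges.

\begin{thm}\label{massless}
If the closed discs are disjoint, (\ref{form}) is the form of a compact operator $A:\otimes_I\cH\to\otimes_{I'}\cH$ between the completed tensor products. It satisfies (\ref{sharp}).
\end{thm}

\pr By covariance we may assume that $\infty$ is in none of the discs. Define
\begin{equation}
R_{ij}(z,z')=-\frac1{2\pi}\log|p_iz-p_jz'|+\frac{\de_{ij}}{2\pi}\log|z-z'|
\end{equation}
This is smooth, and harmonic in each variable, near $D_0\times D_0$. Let $\ep_i=1$ on $I$ and $\ep_i=-1$ on $I'$. Put $\mathbf K=(\ep_iK_i\omega)$ and $x=(\ep_if_{Z_i})$. The signs in $x$ are implemented by a unitary on Fock space and do not affect singular values. At the point $p_iz_a$ we have $\rho=|p_i'(z_a)|^{-2}$, and the corresponding factor in (\ref{coulomb}) is $\exp(-\frac12k_a^2R_{ii}(z_a,z_a))$. By harmonicity we can sweep all charges to $C_0$ inside $R$. Thus (\ref{form}) vanishes unless $\sum\ep_iK_i=0$, and then it equals
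\begin{equation}\label{block}
\prod_in(Z_i)\ \exp\Big(-\frac12R(\mathbf K+x,\mathbf K+x)\Big)
\end{equation}
Define $M$ on $\fk\oplus\fk'$ and $b_{\mathbf K}\in\fk\oplus\fk'$ by $R(x,x)=-(x,Mx)$ and $R(\mathbf K,x)=-(b_{\mathbf K},x)$. The logarithmic potential of $\omega$ vanishes on $C_0$. So the Coulomb energy of the neutral distribution obtained by transporting $\mathbf K+x$ to the discs is
\begin{equation}
\cE(\mathbf K+x)=\|x\|^2+R(\mathbf K+x,\mathbf K+x)=R(\mathbf K,\mathbf K)-2(b_{\mathbf K},x)+(x,(1-M)x)
\end{equation}

In particular $M=1-J^*J$, with $J$ as before and the Coulomb norm on its range. The proof of lemma \ref{onep} applies with Dirichlet norms on functions modulo constants, and with $\si=1$. There are two changes. For the strict inequality, note that if $dw=0$ on the connected set $\Si$ then $w$ is constant. Secondly, $g\to dw$ now maps $\fk'$ onto the forms in $\cV$ with zero flux through each outgoing circle, which is a subspace of finite codimension. So the conclusions of lemma \ref{onep} hold for $M$.

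By (\ref{block}) and lemma \ref{fock} the block of $A$ with charges $\mathbf K$ is $A_{\mathbf K}=e^{-R(\mathbf K,\mathbf K)/2}A_{M,b_{\mathbf K}}$. By lemma \ref{gauss}
\begin{equation}
\begin{split}
s_k(A_{\mathbf K})&=e^{-Q(\mathbf K)/2}s_k(A_0)\\
Q(\mathbf K)&=R(\mathbf K,\mathbf K)-(b_{\mathbf K},(1-M)^{-1}b_{\mathbf K})=\min_x\cE(\mathbf K+x)
\end{split}
\end{equation}
The minimum is attained, and a nonzero neutral distribution has positive energy. So $Q$ is a positive definite quadratic form on the real neutral $\mathbf K$. Therefore $A=\sum_{\mathbf K}A_{\mathbf K}$ converges in Hilbert-Schmidt norm.

Since $A_0$ is a compression of $A$ we have $N_A\geq N_{A_0}$. For the opposite bound let $t$ be large. The blocks with $Q(\mathbf K)>8t$ have total norm $O(e^{-2t})$. The number $n$ of remaining blocks is bounded by a power of $t$. Each is within $e^{-t}/2n$ of an operator of rank at most $N_{A_0}(t+\log2n)$. Hence $N_A(t)\leq nN_{A_0}(t+\log2n)$. As $A_0$ satisfies (\ref{sharp}) by lemma \ref{gauss}, so does $A$.
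\bigskip

\re The error term cannot be replaced by $o(\log t)$. For the annulus $e^{-1}\leq|z|\leq1$ the singular values are $\exp(-K^2/4\pi-|\la|-|\la'|)$, with $K$ an integer and $\la,\la'$ partitions. The Hardy-Ramanujan formula then gives $N_A(t)\asymp t^{-1/2}e^{2\pi\sqrt{t/3}}$.

\subsection{sewing}

Let $A^{1I}$ be the amplitude from discs inside $D_0$ to the exterior of $D_0$. Let $A^{I'1}$ be the amplitude from $D_0$ to discs in its exterior, and $A^{I'I}$ the amplitude between the two families. In \cite[theorem 6]{Dim07} it is shown that $((A^{I'1})^*\Psi',A^{1I}\Psi)=A^{I'I}(\Psi',\Psi)$ on algebraic tensor products. All three are now bounded operators, so we have

\begin{cor}
$A^{I'1}A^{1I}=A^{I'I}$ as an identity between trace class operators.
\end{cor}

\section{Conformal field theories}

\subsection{axioms}\label{axioms}

We use Segal's axioms in the metric form of \cite{Gaw99}. A bordism is a compact oriented Riemannian surface whose boundary circles are marked in or out, have flat cylindrical collars, and are parametrized at constant speed. We suppose that each bordism $\Si$ is assigned a Hilbert-Schmidt operator $A(\Si):\otimes_I\cH\to\otimes_{I'}\cH$, depending only on its isometry class, with the following properties.
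\begin{enumerate}
\item[(a)] Disjoint union gives the tensor product and sewing gives composition. The closed surface made by sewing $\Si_1$ and $\Si_2$ together at both ends has amplitude $\Tr A(\Si_1)A(\Si_2)$.
\item[(b)] The mirror image of $\Si$, with in and out exchanged, has amplitude $A(\Si)^*$.
\item[(c)] There is a constant $c>0$ such that replacing $\ga$ by $e^\si\ga$, with $\si$ constant near each boundary circle, multiplies the amplitude by $\exp(\frac c{96\pi}\int(|\nabla\si|^2+4K_\ga\si))$. Here $K_\ga$ is the Gauss curvature.
\item[(d)] An untwisted flat cylinder of circumference $\ell$ and length $L$ has amplitude $\exp(-\frac{2\pi L}\ell(D-\frac c{12}))$. The operator $D\geq0$ has a one dimensional kernel, spanned by the amplitude of a rotation invariant disc. Let $\Omega$ be a unit vector in this kernel.
\end{enumerate}
The model of the previous section has no winding sectors and is not covered by these axioms.

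By (c) a bordered Riemann surface with analytically parametrized boundary has an amplitude defined up to a positive factor. Write $\Si_1\prec\Si_2$ if $\Si_2$ is obtained from $\Si_1$ by sewing an annulus to each boundary circle. Then $A(\Si_2)=B'A(\Si_1)B$ with $B,B'$ bounded, and so for some constant $C$ and all $N$
\begin{equation}\label{mono}
m_N(A(\Si_2))\leq m_N(A(\Si_1))+C
\end{equation}

\subsection{diagrams}

Let $S$ be a surface as in section \ref{surfaces}, with the metric $|\nabla u|^2\ga$ and with boundary parametrized at constant speed. We call $S$ a \textit{diagram}. It is flat except for cone points at the finitely many critical points of $u$, all of which are interior. We think of $u$ as height and of its gradient lines as vertical. A regular level set is a union of circles of total length $\ka$.

Let $h_1<\dots<h_r$ be the critical values, put $h_0=0$, $h_{r+1}=1$, and $L_j=h_{j+1}-h_j$. Between the heights $h_j$ and $h_{j+1}$ the diagram is a union of cylinders. Their Hamiltonian is the sum
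\begin{equation}
H_j=\sum\frac{2\pi}\ell\Big(D-\frac c{12}\Big)\hspace{1cm}\sum\ell=\ka
\end{equation}
with one term for each cylinder, acting on its own factor of $\cH$. For $z>0$ let $S_z$ be the surface obtained by multiplying each $L_j$ by $z$.

For small $\ep$ smooth the metric conformally within distance $\ep/2$ of each cone point, using a fixed profile scaled by $\ep$. Let $Y_j(\ep)$ be the amplitude of the layer $|u-h_j|\leq\ep$, with base points placed so that the cylinders between layers are untwisted. For $r\geq1$ the amplitude of the smoothed $S_z$ is
\begin{equation}\label{F}
F_\ep(z)=e^{-(zL_r-\ep_r)H_r}\,Y_r(\ep)\cdots Y_1(\ep)\,e^{-(zL_0-\ep_0)H_0}
\end{equation}
where $\ep_0=\ep_r=\ep$ and the other $\ep_j$ are $2\ep$. By (c), changing $\ep$ multiplies $F_\ep(z)$ by a positive number independent of $z$. By scale invariance each halving of $\ep$ contributes the same factor. Thus for a fixed small $\ep_*$, and real $z\geq1$,
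\begin{equation}\label{anomaly}
m_N(F_\ep(z))=m_N(F_{\ep_*}(z))+O(\log1/\ep)
\end{equation}
uniformly in $N$ and $z$.

\begin{lem}\label{thin}
Let $a=\pi c\ka/6$.
\begin{enumerate}
\item The mean $E_{j,N}$ of the lowest $N$ eigenvalues of $H_j$ is asymptotic to $(\log N)^2/4a$.
\item $\log^+\|Y_j(\ep)\|=o(1/\ep)$ as $\ep\to0$.
\item Suppose $r\geq1$ and no vertical segment joins two cone points. Then for fixed small $\de>0$ we have $\theta\log\|F_{\de\theta}(\theta)\|_2^2\to a/2$ as $\theta\to0$.
\end{enumerate}
\end{lem}

\pr Cut a rectangular torus with sides $\ell,\beta$ in the two possible ways. By (a) and (d)
\begin{equation}\label{torus}
\Tr e^{-\frac{2\pi\beta}\ell(D-c/12)}=\Tr e^{-\frac{2\pi\ell}\beta(D-c/12)}\sim e^{\pi c\ell/6\beta}\hspace{1cm}\beta\to0
\end{equation}
Hence $\log\Tr e^{-\beta H_j}\sim a/\beta$. By the Tauberian theorem of \cite{HR17} the number of eigenvalues below $\la$ then has logarithm asymptotic to $2\sqrt{a\la}$. So the $N$th eigenvalue is asymptotic to $(\log N)^2/4a$, and so is the mean. This is the first point.

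For the third point, $\|F_{\de\theta}(\theta)\|_2^2$ is the amplitude of the double of $S_\theta$, by (a) and (b). The vertical lines through the cone points cut $S_\theta$ into rectangles of height $\theta$. Their widths $w_1,\dots,w_p$ do not depend on $\theta$ and have sum $\ka$. In the double each rectangle becomes a cylinder of circumference $2\theta$ and length $w_i$. Remove from each cylinder the part at distance more than $\theta$ from its ends. What remains is a bordism $V$ independent of $\theta$, with all lengths multiplied by $\theta$. By (c) this scaling contributes a fixed power $\theta^b$. Hence
\begin{equation}\label{cross}
\|F_{\de\theta}(\theta)\|_2^2=\theta^b\,\Tr\Big[A(V)\bigotimes_{i=1}^p\exp\Big(-\frac{\pi(w_i-2\theta)}\theta\Big(D-\frac c{12}\Big)\Big)\Big]
\end{equation}
As $s\to\infty$, $e^{-sD}$ tends in Hilbert-Schmidt norm to the projection on $\Omega$. So (\ref{cross}) is a positive constant times
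\begin{equation}
\theta^be^{a/2\theta}\Big((\Omega^{\otimes p},A(V)\Omega^{\otimes p})+o(1)\Big)
\end{equation}
It remains to see that the matrix element is not zero. Up to a nonzero factor it is the amplitude of $V$ with all its boundary circles capped by discs. By hypothesis the vertical lines through each cone point form a star, and the stars are disjoint. So each component of $V$ is the double of a disc along some boundary arcs, and becomes a sphere when capped. A sphere is conformal to the double of a disc, and so has positive amplitude by (b), (c), (d).

For the second point, $\Tr(Y_j(\ep)^*Y_j(\ep))^n$ is the amplitude of a closed surface made from $2n$ copies of the layer, alternately reflected. Cut it in the same way. The cylinders now have circumference $4n\ep$ and total length at most $\ka$, and the remainder is a fixed bordism scaled by $\ep$. Components of the layer without cone points give tori, to which (\ref{torus}) applies. We need only an upper bound, and we get
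\begin{equation}
\|Y_j(\ep)\|^{2n}\leq C_n\ep^{-C_n}e^{a/4n\ep}
\end{equation}
Thus $\limsup\ep\log\|Y_j(\ep)\|\leq a/8n^2$ for every $n$, which completes the proof.

\subsection{amplitudes}

Formula (\ref{F}) defines a holomorphic operator function of $z$ wherever all $\mathrm{Re}\,zL_j>\ep_j$. Put $e_N=\sum_jL_jE_{j,N}$, so that $e_N\sim(\log N)^2/4a$. Subadditivity of $m_N$ gives
\begin{equation}\label{horn}
m_N(F_\ep(z))\leq-e_N\,\mathrm{Re}\,z+\beta_N(\ep)\hspace{.8cm}\beta_N(\ep)=\sum_j\ep_jE_{j,N}+\sum_j\log^+\|Y_j(\ep)\|
\end{equation}
Take $z=1$, let $N\to\infty$, and then let $\ep\to0$. Since $\sum\ep_j=2r\ep$ we find for every diagram
\begin{equation}\label{upper}
\limsup_{N\to\infty}\frac{m_N(A(S))}{(\log N)^2}\leq-\frac1{4a}
\end{equation}

For the lower bound the idea is that (\ref{horn}) is nearly an equality for small $z$, by lemma \ref{thin}. Subharmonicity then forces it to be nearly an equality somewhere near $z=1$.

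\begin{lem}\label{lower}
Let $S$ be as in part 3 of lemma \ref{thin}, let $\eta>0$, and let $B$ be compact. Suppose that for each $z\in[1,1+\eta]$ there is an $n$ such that $m_N(F_{\ep_*}(z))\leq m_N(B)+n$ for all $N$. Then
\begin{equation}
\liminf_{k\to\infty}\frac{\log s_k(B)}{(\log k)^2}\geq-\frac{1+\eta}{4a}
\end{equation}
\end{lem}

\pr For given $n$ the set of $z$ for which the hypothesis holds is closed, since $\|\wedge^NF_{\ep_*}(z)\|$ is continuous. By Baire's theorem one $n$ works on a whole closed interval $\Lambda\subset[1,1+\eta]$ of positive length. Now take $\de$ small, then $\theta$ small depending on $\de$, and put $\ep=\de\theta$. The constants in $O(\cdot)$ below may depend on $S$, $\eta$ and $\Lambda$, but not on $\de$ or $\theta$.

We first find an $N$ for which (\ref{horn}) is nearly sharp at $z=\theta$. Write $s_k=s_k(F_\ep(\theta))$ and $x=\theta\log k$. For all $j,k$ we have $E_{j,k}\geq(1-\de)(\log k)^2/4a-C_\de$. So (\ref{horn}) and part 2 of lemma \ref{thin} give, for all $k$,
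\begin{equation}\label{one}
\theta\log s_k\leq-\big(1-(2r+1)\de\big)\frac{x^2}{4a}+\de
\end{equation}
For $x\geq8a$ this implies $s_k\leq e^{\de/\theta}/k$, so these $k$ contribute at most $1$ to $\sum s_k^2$. By part 3 of lemma \ref{thin} the others contribute at least $e^{(a/2-\de)/\theta}$. The sum of $1/k$ over them is at most $1+8a/\theta$. So one of them, say $N$, has $Ns_N^2\geq e^{(a/2-2\de)/\theta}$. With $x=\theta\log N\leq 8a$ this reads
\begin{equation}\label{two}
\theta\log s_N\geq\frac a4-\frac x2-\de
\end{equation}
Comparing (\ref{one}) and (\ref{two}) gives $(x-a)^2/4a=O(\de)$. Thus
\begin{equation}\label{size}
\theta\log N=a+O(\sqrt\de)
\end{equation}
In particular $N\to\infty$ as $\theta\to0$. Hence $\theta^2e_N=x^2/4a+o(1)$, and $0\leq\theta\beta_N(\ep)=O(\de)$.

Now consider
\begin{equation}
g(z)=m_N(F_\ep(z))+e_N\,\mathrm{Re}\,z-\beta_N(\ep)
\end{equation}
on the half plane $\mathrm{Re}\,z>\theta/2$. For small $\de$ the function $F_\ep$ is holomorphic there. So $g$ is subharmonic, being the logarithm of the norm of a holomorphic function (times $1/N$) plus a harmonic function. By (\ref{horn}), $g\leq0$. By (\ref{two}) and $m_N\geq\log s_N$,
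\begin{equation}
\theta g(\theta)\geq\frac{(x-a)^2}{4a}-O(\de)\geq-O(\de)
\end{equation}
In the half plane slit along $\Lambda$, the harmonic measure of $\Lambda$ seen from $\theta$ is at least a positive constant times $\theta$. (Translate by $-\theta/2$, replace the slit by a fixed subinterval, and use Hopf's lemma at the origin.) The two constants theorem bounds $g(\theta)$ by this harmonic measure times $\max_\Lambda g$. So there is a $z\in\Lambda$ with
\begin{equation}
g(z)\geq-O(\de)\theta^{-2}=-O(\de)e_N
\end{equation}
By (\ref{anomaly}) and the choice of $\Lambda$ we conclude that
\begin{equation}\label{mean}
m_N(B)\geq-\big(1+\eta+O(\de)\big)e_N
\end{equation}

Finally let $k$ be large. By (\ref{size}) we can choose $\theta$ so that $(1+\sqrt\de)\log k\leq\log N\leq(1+O(\sqrt\de))\log k$. We have
\begin{equation}
Nm_N(B)\leq k\log\|B\|+(N-k)\log s_k(B)
\end{equation}
and $k/N\to0$. So (\ref{mean}) gives $\log s_k(B)\geq-(1+\eta+O(\sqrt\de))(\log k)^2/4a$ for large $k$. Let $\de\to0$ to finish the proof.
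\bigskip

To meet the hypothesis of this lemma we use a result of Kahn, Pilgrim and Thurston \cite[theorem 2]{KPT22}. Let $f:R\to S$ be a conformal embedding of connected bordered Riemann surfaces. Suppose its image omits an open set and does not lie in a disc. Then for every $S'$ in some neighborhood of $S$ in Teichm\"uller space, $f$ is homotopic to a conformal embedding of $R$ in $S'$.

\begin{thm}\label{cft}
Assume (a)--(d). Let $\Si$ be a connected bordism of any genus, with at least one incoming and one outgoing circle, and with capacity $\ka$. Then as $t\to\infty$
\begin{equation}
\log N_{A(\Si)}(t)\sim\sqrt{\frac{2\pi c\,\ka\,t}3}
\end{equation}
\end{thm}

\pr With $a=\pi c\ka/6$ the claim is equivalent to $\log s_k(A(\Si))\sim-(\log k)^2/4a$. For small $\eta>0$ let $\Si^{-\eta}$ be the diagram $\{\eta\leq u\leq1-\eta\}$. Let $\Si^\eta$ be the diagram obtained by prolonging each end of $\Si$ by a cylinder of height $\eta$. Then $\Si^{-\eta}\prec\Si\prec\Si^\eta$, and $\Si^{\pm\eta}$ has capacity $\ka/(1\pm2\eta)$.

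If $u$ has no critical points these diagrams are cylinders. Sewing on annuli increases each singular value by at most a fixed factor, so the claim follows from the eigenvalue asymptotics in the proof of lemma \ref{thin}. We assume from now on that $r\geq1$. Then $\Si$ has negative Euler characteristic.

The upper bound follows from (\ref{mono}) and (\ref{upper}) for $\Si^{-\eta}$, letting $\eta\to0$.

For the lower bound, cut $\Si^\eta$ along a regular level between each pair of consecutive critical levels, and sew it back with small twists. Working upward, only finitely many values of each twist create a vertical segment between two cone points. We avoid these, and get a diagram $S$ as in part 3 of lemma \ref{thin} with the same capacity as $\Si^\eta$.

Small twists, and vertical stretches by factors near $1$, are quasiconformal with dilatation near $1$. Apply the result just quoted to the inclusion of $\Si^{\eta/2}$ in $\Si^\eta$. If the twists are small enough, there is an $\eta'\in(0,\eta]$ such that $\Si^{\eta/2}$ embeds conformally in $S_z$, in the same homotopy class, for all $z\in[1,1+\eta']$. Each boundary circle of the embedded $\Si$ is then an interior analytic curve homotopic to the corresponding boundary circle of $S_z$, and the two bound an annulus. Thus $\Si\prec S_z$.

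By (\ref{mono}) the hypothesis of lemma \ref{lower} holds on $[1,1+\eta']$ with $B=A(\Si)$. Hence
\begin{equation}
\liminf_{k\to\infty}\frac{\log s_k(A(\Si))}{(\log k)^2}\geq-\frac{(1+\eta)(1+2\eta)}{4a}
\end{equation}
Letting $\eta\to0$ completes the proof.
\bigskip

\res
\begin{enumerate}
\item The proof gives no useful error term. We do not know whether the error $O(\log t)$ of the free theories holds in general.
\item We expect (\ref{law}) with $c=1$ for the $P(\phi)_2$ amplitudes of \cite{Pic08}, \cite{Lin24}, but have not proved it. The lower bound above uses conformal invariance to compare $\Si$ with the stretched surfaces $S_z$, and this step has no evident substitute.
\end{enumerate}

\appendix

\section{Gaussian kernels}\label{A}

The diagonalization below is standard in finite dimensions, see for example \cite{BKLS86}. We need bounds which are uniform in the dimension.

\begin{lem}\label{gauss}
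Let $\fk,\fk'$ be real separable Hilbert spaces. Let $M$ be a symmetric Hilbert-Schmidt operator on $\fk\oplus\fk'$ with $\|M\|<1$. Let $T$ be its block from $\fk$ to $\fk'$, and let $b\in\fk\oplus\fk'$.
\begin{enumerate}
\item There is a unique Hilbert-Schmidt operator $A_{M,b}:\cF(\fk)\to\cF(\fk')$ such that, with $x=f\oplus f'$,
\begin{equation}
(e(f'),A_{M,b}\,e(f))=\exp\Big(\frac12(x,Mx)+(b,x)\Big)
\end{equation}
\item $s_k(A_{M,b})=\exp(\frac12(b,(1-M)^{-1}b))\,s_k(A_{M,0})$.
\item If $s_k(T)\asymp e^{-\pi k/\ka}$ then $A_{M,0}$ satisfies (\ref{sharp}).
\end{enumerate}
\end{lem}

\pr Suppose first that the spaces are finite dimensional. Realize Fock space as $L^2$ of Lebesgue measure, with $e(x)$ a fixed multiple of $\exp((x,y)-|x|^2/2-|y|^2/4)$. Put $B=(1-M)(1+M)^{-1}$. A Gaussian integration shows that $A_{M,0}$ has a kernel proportional to $\exp(-\frac14(y,By))$, $y\in\fk\oplus\fk'$, and that
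\begin{equation}\label{det}
\|A_{M,0}\|_2^2=\det(1-M^2)^{-1/2}
\end{equation}
It also shows that the kernel of $A_{M,b}$ is that of $A_{M,0}$ translated by $2(1-M)^{-1}b$ and multiplied by $\exp(\frac12(b,(1-M)^{-1}b))$. A translation is a product of unitaries on the two factors. This proves the first two points in this case.

Linear changes of variable in $\fk$ and in $\fk'$ are also unitary up to a constant. They bring the diagonal blocks $B_{11},B_{22}$ to the identity and diagonalize $\rho=B_{22}^{-1/2}B_{21}B_{11}^{-1/2}$. The kernel is then a product of factors $\exp(-\frac14(y^2+y'^2)+\frac12\rho_kyy')$, with $\rho_k=s_k(\rho)$, and of unpaired Gaussians. By Mehler's formula the singular values of $A_{M,0}$ are the numbers
\begin{equation}\label{list}
\|A_{M,0}\|\prod_k\la_k^{n_k}\hspace{1cm}n_k=0,1,2,\dots\hspace{1cm}\rho_k=\frac{2\la_k}{1+\la_k^2}
\end{equation}
where $\rho_k/2\leq\la_k\leq\rho_k$. Let $\beta=(1-\|M\|)/(1+\|M\|)$. Then $\beta\leq B\leq\beta^{-1}$, which implies $\|\rho\|\leq1-\beta^2$. Also $B=2(1+M)^{-1}-1$ gives
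\begin{equation}
B_{21}=-2(1+M_{22})^{-1}\,T\,[(1+M)^{-1}]_{11}
\end{equation}
The factors on either side of $T$ are invertible, with bounds depending only on $\beta$. So for a constant $C$ depending only on an upper bound for $\|M\|$
\begin{equation}\label{lambda}
C^{-1}s_k(T)\leq\la_k\leq\min\big(Cs_k(T),\,1-\beta^2\big)
\end{equation}

In general compress $M$ and $b$ to increasing finite dimensional subspaces exhausting $\fk$ and $\fk'$. The resulting operators are compressions of one another. Their Hilbert-Schmidt norms are bounded, by (\ref{det}) and the second point. So they converge in that norm, which gives $A_{M,b}$. The singular values converge, and the second point follows. Pass to a subsequence along which each $\la_k$ converges. By (\ref{lambda}) only finitely many of the products in (\ref{list}) can exceed a given positive number, uniformly along the sequence. Hence (\ref{list}) and (\ref{lambda}) hold in the limit.

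For the third point let $\ep_k=-\log\la_k$. By (\ref{lambda}) there are $\ep>0$ and an integer $m$ such that $\ep_k\geq\ep$ and $|\ka\ep_k/\pi-k|\leq m$. Let $P(x)$ be the number of partitions of integers not exceeding $x$, and put $x=\ka t/\pi$. Then
\begin{equation}
(1+x)^{-m}P(x)\ \leq\ \#\Big\{(n_k):\sum n_k\ep_k\leq t\Big\}\ \leq\ (1+t/\ep)^mP(x)
\end{equation}
For the upper bound treat the first $m$ modes separately and use $\ka\ep_k/\pi\geq k-m$ for the rest. For the lower bound use $\ka\ep_k/\pi\leq k+m$ and count partitions with all parts greater than $m$. The Hardy-Ramanujan formula \cite{HR18} gives $\log P(x)=\pi\sqrt{2x/3}+O(\log x)$. The factor $\|A_{M,0}\|$ shifts $t$ by a constant, and (\ref{sharp}) follows.

\section{the similarity principle}\label{B}

The following is a form of the similarity principle of Bers and Vekua \cite{Vek62}.

\begin{lem}\label{similar}
Let $B$ be a closed disc in $X$. There is a constant $C$, depending only on $(X,\ga)$, $\si$ and $B$, with the following property. If $\eta$ is $\si$-harmonic on an open set $U\subset X-B$, there is a holomorphic function $h$ on $U$ with $C^{-1}|h|\leq|\eta|\leq C|h|$.
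\end{lem}

\pr Locally write $\eta=w\,dz+\bar w\,d\bar z$. The two equations say that $\mathrm{Im}\,\partial_{\bar z}w=0$ and $\mathrm{Re}\,\partial_{\bar z}(\si w)=0$. So $|\partial_{\bar z}w|\leq C|w|$.

Fix a smooth $(1,0)$-form $\zeta$ with no zeros outside the interior of $B$, and write $\eta=W\zeta+\bar W\bar\zeta$. Then $\bar\partial W=\al W$ on $U$, where $\al$ is a measurable $(0,1)$-form with $|\al|\leq C$. Extend $\al$ by zero. The holomorphic one-forms on $X$ remain linearly independent on $B$. So we can add to $\al$ a form supported in $B$, bounded by a constant, so that it pairs to zero with all of them. Then $\bar\partial s=\al$ has a solution on $X$ which is bounded by a constant in $W^{1,4}$, and hence in the supremum norm. The function $h=e^{-s}W$ satisfies $\bar\partial h=0$ on $U$ and has the stated bounds.

\end{document}
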